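\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\labelenumi}{\alph{enumi})}

\title{An elementary construction of constant curvature metrics for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

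\begin{document}

\maketitle

\begin{abstract}
We give a short proof of V\"ollering's existence theorem for Wasserstein eigendistances, the pseudo-metrics which the $p$-Wasserstein map of a Markov chain multiplies by a constant. We solve an inhomogeneous equation by monotone iteration along an explicit sequence of parameters, and normalize the solutions as they blow up. No topological fixed point theorem and no spectral theory is used. The same construction shows that the non-degeneracy hypothesis of the theorem can be replaced by a necessary and sufficient condition, and it identifies the smallest possible curvature.
\end{abstract}

\section{Introduction}
The coarse Ricci curvature of Ollivier \cite{Ollivier} compares the distance between two states with the Wasserstein distance between the laws of a Markov chain after one step from them. It depends on a metric as well as on the chain. V\"ollering \cite{Vollering} proposed to let the chain select the metric, by asking for the curvature to be the same for all pairs of states. The main theorem of \cite{Vollering} says that, under a regularity assumption, this can be achieved by a non-zero pseudo-metric. Its proof, the only one we know of in the literature, builds an invariant compact convex set of pseudo-metrics and applies Schauder's fixed point theorem.

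Here we obtain the theorem from one inequality. Let $W$ be the $1$-Wasserstein map and $\chi$ the discrete metric. If $d=\chi+tW(d)$, then
\[
\chi+t'W(2d)\leq 2d\qquad\text{for}\quad t'=t+\frac{1}{2\sup d},
\]
so a decreasing iteration started at $2d$ solves the equation for $t'$. Repeating this step cannot drive the parameter to infinity, because of the regularity assumption. Hence the increments are summable, the solutions blow up, and after normalization the term $\chi$ disappears.

Section \ref{section:Wasserstein} contains the statement of the theorem and of a sharper version with the same proof, and Section \ref{section:examples} has two examples concerning the hypotheses. Finding eigenvectors by blow-up is a classical idea, and in Section \ref{section:discussion} we say what is borrowed and compare with the original argument. The proofs are in Section \ref{section:proofs}. The existence proof, Section \ref{section:main-proof}, relies on the Arzel\`a--Ascoli theorem and on two textbook facts about couplings recalled in the appendix.

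\section{Wasserstein eigendistances}\label{section:Wasserstein}
Throughout, the state space $E$ is compact and Polish with at least two points, $(P^x)_{x\in E}$ is a Markov kernel on it, and $p\in[1,\infty)$. We write $\cP_{x,y}$ for the set of couplings of $P^x$ and $P^y$, and
\[
\alpha(x,y):=\sup_{A}\abs{P^x(A)-P^y(A)}
\]
for the total variation distance of these two measures.

By $\cM$ we mean the set of bounded Borel pseudo-metrics on $E$, so distinct points may be at distance $0$. It carries the pointwise order and the supremum norm $\norm{\cdot}$, and $\cM_{[0,1]}:=\{\rho\in\cM:\norm{\rho}\leq1\}$. Sums, non-negative multiples, $p$th roots and bounded pointwise limits of sequences of elements of $\cM$ are again in $\cM$.

For a bounded Borel function $\rho\geq0$ on $E\times E$ put
\begin{equation*}
W_p(\rho)(x,y):=\inf_{\pi\in\cP_{x,y}}\left(\int\rho^p\,d\pi\right)^{1/p},\qquad W:=W_1 .
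\end{equation*}
Directly from this formula, $W_p$ is monotone, $W_p(\lambda\rho)=\lambda W_p(\rho)$ for $\lambda\geq0$, $\norm{W_p(\rho)}\leq\norm{\rho}$, and
\begin{equation}\label{eq:power}
W_p(\rho)^p=W(\rho^p).
\end{equation}
The hypotheses of \cite{Vollering} are the following.

\begin{assumption}\label{as:regularity}\leavevmode
\begin{enumerate}
\item (continuity) $P^x$ depends continuously on $x$ in total variation.
\item (non-degeneracy) For sequences in $\cM_{[0,1]}$, $\norm{W_p(\rho_n)}\to0$ implies $\norm{\rho_n}\to0$.
\end{enumerate}
\end{assumption}

\begin{remark}
The mode of convergence in b) is not named in \cite{Vollering}, but the proof there uses the supremum norm. With pointwise convergence the theorem would be false, see Section \ref{example:shift}.
\end{remark}

\begin{definition}
A $p$-Wasserstein eigendistance with curvature $\kappa\in[0,1)$ is a non-zero $\rho\in\cM$ with $W_p(\rho)=(1-\kappa)\rho$.

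A non-zero $\orho\in\cM_{[0,1]}$ is called admissible if $W_p(\orho)\leq\orho$ and the positive values of $\orho$ are bounded below by some $\gamma>0$. In this case we write $\chi:=\ind_{\orho>0}$.
\end{definition}

The eigendistances $\rho\leq\orho$ form the set denoted by $E_p([0,1))\cM_{[0,\orho]}$ in \cite{Vollering}. The discrete metric $\ind_{x\neq y}$ is always admissible, and for this choice $\rho\leq\orho$ just means $\rho\in\cM_{[0,1]}$. The next statement therefore contains both parts of \cite[Theorem 2.5]{Vollering}.

\begin{theorem}[V\"ollering]\label{thm:existence}
Suppose that Assumption \ref{as:regularity} holds and that $\orho$ is admissible. Then there is a $p$-Wasserstein eigendistance $\rho\leq\orho$. Moreover, all $p$-Wasserstein eigendistances are continuous.
\end{theorem}

Our proof uses non-degeneracy only once, to bound a sequence of real numbers. Asking exactly when that sequence is bounded leads to a sharp form of the theorem.

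\begin{theorem}[Criterion for existence]\label{thm:criterion}
Suppose that part a) of Assumption \ref{as:regularity} holds and that $\orho$ is admissible. With $W^k$ the $k$th iterate of $W$, let
\[
r:=\limsup_{k\to\infty}\norm{W^k(\chi)}^{1/k}.
\]
A $p$-Wasserstein eigendistance $\rho\leq\orho$ exists if and only if $r>0$. In that case the smallest curvature of such an eigendistance is $1-r^{1/p}$.
\end{theorem}

Removing b) is worthwhile, since together with a) it is more restrictive than it looks.

\begin{proposition}\label{prop:finite}
If both parts of Assumption \ref{as:regularity} hold, then $E$ is finite.
\end{proposition}

This proposition plays no role in the proofs of the two theorems.

\section{Examples}\label{section:examples}
In both examples $\orho=\chi$ is the discrete metric.

\subsection{Random walks on the circle}
Let $E=\bR/\bZ$ and $P^x(dz)=g(z-x)\,dz$, where $g$ is any probability density other than the uniform one. Part a) of Assumption \ref{as:regularity} holds because translation is continuous in $L^1$, while b) fails by Proposition \ref{prop:finite}. For some integer $m\neq0$ the function $h(x)=\exp(2\pi imx)$ has $\lambda:=\int hg\,dz\neq0$, and $\int h\,dP^x=\lambda h(x)$. Put $d(x,y)=\frac12\abs{h(x)-h(y)}$. Every $\pi\in\cP_{x,y}$ satisfies
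\[
\int d\;d\pi\geq\frac12\abs{\int h\,dP^x-\int h\,dP^y}=\abs{\lambda}d(x,y).
\]
Thus $W^k(\chi)\geq W^k(d)\geq\abs{\lambda}^kd$ and $r\geq\abs{\lambda}>0$. By Theorem \ref{thm:criterion} the walk has an eigendistance for every $p$.

\subsection{A chain without eigendistances}\label{example:shift}
Let $E=\{1,2,\dots\}\cup\{\infty\}$ be the one-point compactification of the positive integers, and
\[
P^1=P^\infty=\delta_\infty,\qquad P^{n+1}=\tfrac1n\delta_n+\left(1-\tfrac1n\right)\delta_\infty,\quad n\geq1.
\]
Part a) holds since $\alpha(n+1,\infty)=1/n$. There is only one coupling with a point mass, so
\[
W_p(\rho)(1,\infty)=0,\qquad W_p(\rho)(n+1,\infty)=n^{-1/p}\rho(n,\infty).
\]
Recall that $\rho(x,y)\leq\rho(x,\infty)+\rho(y,\infty)$. Hence $W_p(\rho_k)\to0$ pointwise implies $\rho_k\to0$ pointwise, which is the pointwise version of b). But if $W_p(\rho)=(1-\kappa)\rho$ with $\kappa<1$, then induction gives $\rho(n,\infty)=0$ for all $n$, and so $\rho=0$.

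\section{Discussion and open problems}\label{section:discussion}

\subsection{The original proof}
The argument in \cite[Section 7.1]{Vollering} begins with a lemma on extracting sub-couplings, proved by representing couplings on the unit square. This gives a modulus of continuity for $W_p(\rho)^p$. It then forms the closed convex hull of the image of the normalized pseudo-metrics, shows that this hull is compact, excludes $0$ from it by an extreme point argument, and applies Schauder's theorem to a rescaled version of $W_p$.

We keep from \cite{Vollering} the use of the Arzel\`a--Ascoli theorem with modulus $\alpha$ and the continuity of $W$ in the supremum norm. The passage from $1$ to $p$ by taking roots also appears there, in the discussion of uniqueness. The sub-coupling lemma is replaced by the triangle inequality. The convex hull, the extreme point argument and Schauder's theorem are together replaced by Lemma \ref{lemma:doubling}. By Proposition \ref{prop:finite} one could also trade Schauder's theorem for Brouwer's, but we need neither.

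\subsection{Related work}
Eigenvectors of compact, monotone and homogeneous maps of a cone have been studied since Krein and Rutman \cite{KR}, see \cite{MPN,AGN,Thieme}. In that language $r$ is a cone spectral radius and Theorem \ref{thm:criterion} is a statement of Krein--Rutman type. We do not use those results, and we claim no new abstract principle.

The strategy of normalizing solutions of an inhomogeneous equation near a critical parameter comes from the resolvent approach to positive linear operators, as in Bonsall \cite{Bonsall}. A well-known non-linear instance is Lions' construction of the first Monge--Amp\`ere eigenfunction \cite{Lions}. Enlarging a solution to get a supersolution for a nearby parameter is also a standard device for elliptic equations. Our contribution is to notice how little this strategy costs for $W$. The explicit step size gives solvability and blow-up at once, and decreasing limits pass through $W$ simply because $W$ is an infimum.

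For $t<1$ the equation $d=\chi+tW(d)$ is of the kind that defines the bisimulation metrics of Ferns, Panangaden and Precup \cite{FPP}, and its right-hand side is a contraction. We have to follow it beyond that range in general. On finite graphs, Li and M\"unch \cite{LM} obtain metrics with constant curvature along edges as limits of a discrete Ricci flow in which edges may be deleted.

\subsection{Uniqueness}
Theorem 3.8 of \cite{Vollering} asserts that the eigendistance is unique up to scaling if $E$ is finite and the chain is algebraically irreducible. The latter means that every map $\phi$ on $E$ for which $P^x\circ\phi^{-1}$ depends only on $\phi(x)$ is constant or injective. This assertion needs a further hypothesis. For $P^x=\delta_{x+1}$ on $\bZ/5\bZ$, a map $\phi$ as above with $\phi(x)=\phi(y)$ has period $y-x$, so it is constant if $x\neq y$. The chain is therefore algebraically irreducible. Yet $W_p(\rho)(x,y)=\rho(x+1,y+1)$, so the discrete metric and the graph distance of the $5$-cycle are both eigendistances. It would be interesting to characterize uniqueness, and to know whether the sequence $(u_n)$ constructed below always converges without passing to a subsequence.

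\section{Proofs}\label{section:proofs}
Part a) of Assumption \ref{as:regularity} is in force throughout this section.

\subsection{Proof of Theorem \ref{thm:existence}}\label{section:main-proof}
We first collect the continuity properties of the Wasserstein map.

\begin{lemma}\label{lemma:basic}
Let $\rho\in\cM$. Then $W_p(\rho)$ is a continuous pseudo-metric, with
\begin{equation}\label{eq:modulus}
\abs{W_p(\rho)(x,y)-W_p(\rho)(x',y')}\leq\norm{\rho}\left(\alpha(x,x')^{1/p}+\alpha(y,y')^{1/p}\right).
\end{equation}
If $\rho_k\in\cM$ converge uniformly to $\rho$, or decrease pointwise to $\rho$, then $W(\rho_k)\to W(\rho)$ pointwise.
\end{lemma}
\begin{proof}
Write $w=W_p(\rho)$, which is clearly symmetric. The maximal coupling (Lemma \ref{lemma:maximal}) gives $w\leq\norm{\rho}\alpha^{1/p}$, so in particular $w(x,x)=0$. By gluing (Lemma \ref{lemma:gluing}), any two couplings in $\cP_{x,y}$ and $\cP_{y,z}$ are the laws of pairs $(X,Y)$ and $(Y,Z)$ on one probability space. Minkowski's inequality yields
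\[
w(x,z)\leq\left(\bE\rho(X,Z)^p\right)^{1/p}\leq\left(\bE\rho(X,Y)^p\right)^{1/p}+\left(\bE\rho(Y,Z)^p\right)^{1/p},
\]
and taking infima shows that $w$ is a pseudo-metric. Therefore $\abs{w(x,y)-w(x',y')}\leq w(x,x')+w(y,y')$, which gives \eqref{eq:modulus} and continuity.

For uniform limits use $\norm{W(\rho_k)-W(\rho)}\leq\norm{\rho_k-\rho}$. For decreasing limits exchange two infima and use dominated convergence:
\[
\inf_k\inf_{\pi\in\cP_{x,y}}\int\rho_k\,d\pi=\inf_{\pi\in\cP_{x,y}}\inf_k\int\rho_k\,d\pi=\inf_{\pi\in\cP_{x,y}}\int\rho\,d\pi.\qedhere
\]
\end{proof}

Fix an admissible $\orho$. Its zero set is an equivalence relation, so $\chi\in\cM$, and $\gamma\chi\leq\orho\leq\chi$. By \eqref{eq:power} we have $\gamma W(\chi)^{1/p}=W_p(\gamma\chi)\leq W_p(\orho)\leq\orho$. Thus $W(\chi)$ vanishes wherever $\chi$ does, and since it is at most $1$ we get $W(\chi)\leq\chi$. Let
\[
\cK:=\{d\in\cM: d=0\text{ wherever }\chi=0\}.
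\]
Each $d\in\cK$ satisfies $d\leq\norm{d}\chi$, and hence
\begin{equation}\label{eq:order}
W(d)\leq\norm{d}\chi .
\end{equation}
In particular $W$ maps $\cK$ into itself. The next lemma is the heart of the proof.

\begin{lemma}\label{lemma:doubling}
There are $d_n\in\cK$ and $t_n\geq0$, $n\geq0$, such that
\begin{equation}\label{eq:recursion}
d_n=\chi+t_nW(d_n),\qquad t_{n+1}=t_n+\frac{1}{2\norm{d_n}}.
\end{equation}
\end{lemma}
\begin{proof}
Start with $t_0=0$ and $d_0=\chi$. Given $t_n$ and $d_n$, we have $\norm{d_n}\geq\norm{\chi}=1$, so \eqref{eq:recursion} defines $t_{n+1}$. The map $F(d):=\chi+t_{n+1}W(d)$ from $\cK$ to $\cK$ is monotone, and by \eqref{eq:order}
\[
F(2d_n)=\chi+2t_nW(d_n)+\frac{W(d_n)}{\norm{d_n}}\leq2\chi+2t_nW(d_n)=2d_n .
\]
Consequently the iterates $F^k(2d_n)$ decrease to some $d_{n+1}\in\cK$, and $F(d_{n+1})=d_{n+1}$ by Lemma \ref{lemma:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
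An eigendistance $\rho$ equals $W_p(\rho)/(1-\kappa)$, so it is continuous by Lemma \ref{lemma:basic}. For existence, take $d_n$ and $t_n$ from Lemma \ref{lemma:doubling}.

\emph{Step 1: $(t_n)$ is bounded.} There is $c>0$ with $\norm{W(d)}\geq c\norm{d}$ for all $d\in\cM$. Otherwise there would be $v_k\in\cM$ with $\norm{v_k}=1$ and $\norm{W(v_k)}\to0$, and by \eqref{eq:power} the sequence $v_k^{1/p}$ would violate b). Now \eqref{eq:recursion} gives $\norm{d_n}\geq t_n\norm{W(d_n)}\geq t_nc\norm{d_n}$, that is $t_n\leq1/c$.

\emph{Step 2: normalization.} Being bounded, $t_n$ increases to a finite limit $t$. Its increments tend to $0$, which by \eqref{eq:recursion} means $\norm{d_n}\to\infty$. The pseudo-metrics $u_n:=d_n/\norm{d_n}$ satisfy $u_n\leq\chi$, $\norm{u_n}=1$ and
\[
u_n=\frac{\chi}{\norm{d_n}}+t_nW(u_n).
\]
The functions $W(u_n)$ are bounded by $1$ and equicontinuous by \eqref{eq:modulus}. By the Arzel\`a--Ascoli theorem the right-hand side, and hence $u_n$, converges uniformly along a subsequence. The limit $u\in\cM$ satisfies $u\leq\chi$, $\norm{u}=1$ and, by Lemma \ref{lemma:basic}, $u=tW(u)$. Since $\norm{W(u)}\leq1$ we have $t\geq1$.

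Finally, $\rho:=\gamma u^{1/p}$ is a non-zero element of $\cM$ with $\rho\leq\gamma\chi\leq\orho$, and by \eqref{eq:power}
\[
W_p(\rho)=\gamma W(u)^{1/p}=t^{-1/p}\rho .
\]
So $\rho$ is an eigendistance with curvature $1-t^{-1/p}\in[0,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion} and Proposition \ref{prop:finite}}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\rho\leq\orho$ be an eigendistance with curvature $\kappa$. Then $\rho^p\leq\chi$, and \eqref{eq:power} gives $(1-\kappa)^{pk}\rho^p=W^k(\rho^p)\leq W^k(\chi)$ for all $k$. Hence $r\geq(1-\kappa)^p>0$, and $\kappa\geq1-r^{1/p}$.

Conversely, let $r>0$. By \eqref{eq:recursion} we have $d_n\geq\chi$ and $d_n\geq t_nW(d_n)$, so $d_n\geq t_n^kW^k(\chi)$ for all $k$ by induction. Taking norms and $k$th roots and letting $k\to\infty$ shows $t_n\leq1/r$. This replaces Step 1 above, the only place where b) was used. Step 2 then yields an eigendistance $\rho\leq\orho$ with curvature $1-t^{-1/p}\leq1-r^{1/p}$, and by the first paragraph equality holds.
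\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Suppose that $z_0,z_1,\dots$ are distinct points of $E$. For $n\geq1$ put $A_n=\{z_k:k\geq n\}$ and $\rho_n(x,y)=\abs{\ind_{A_n}(x)-\ind_{A_n}(y)}$. Then $\rho_n\in\cM$, $\norm{\rho_n}=1$ and
\[
W_p(\rho_n)(x,y)^p\leq P^x(A_n)+P^y(A_n).
\]
The functions $x\mapsto P^x(A_n)$ are continuous by a) and decrease to $0$. By Dini's theorem they converge uniformly, so $\norm{W_p(\rho_n)}\to0$, contradicting b).
\end{proof}

\appendix

\section{Two facts about couplings}
Let $\mu,\nu,\eta$ be Borel probability measures on a Polish space.

\begin{lemma}[Gluing]\label{lemma:gluing}
If $\pi$ is a coupling of $\mu$ and $\nu$, and $\pi'$ is a coupling of $\nu$ and $\eta$, then there are random variables $X,Y,Z$ such that $(X,Y)$ has law $\pi$ and $(Y,Z)$ has law $\pi'$.
\end{lemma}
One samples $Y$ from $\nu$, and then $X$ and $Z$ from the conditional laws of $\pi$ and $\pi'$ given $Y$. See \cite[Lemma 7.6]{Villani}.

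\begin{lemma}[Maximal coupling]\label{lemma:maximal}
Some coupling of $\mu$ and $\nu$ gives mass $\sup_A\abs{\mu(A)-\nu(A)}$ to the complement of the diagonal.
\end{lemma}
One puts the common part $\mu\wedge\nu$ on the diagonal and couples the remainders independently. See \cite[Section I.5]{Lindvall}.

\begin{thebibliography}{99}

\bibitem{AGN}
M.~Akian, S.~Gaubert and R.~Nussbaum.
A Collatz--Wielandt characterization of the spectral radius of order-preserving homogeneous maps on cones.
arXiv:1112.5968, 2011.

\bibitem{Bonsall}
F.~F. Bonsall.
Linear operators in complete positive cones.
\emph{Proc. London Math. Soc. (3)}, 8:53--75, 1958.

\bibitem{FPP}
N.~Ferns, P.~Panangaden and D.~Precup.
Metrics for Markov decision processes with infinite state spaces.
In \emph{Proceedings of the 21st Conference on Uncertainty in Artificial Intelligence}, 2005. arXiv:1207.1386.

\bibitem{KR}
M.~G. Krein and M.~A. Rutman.
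Linear operators leaving invariant a cone in a Banach space.
\emph{Uspekhi Mat. Nauk}, 3(1):3--95, 1948.

\bibitem{LM}
R.~Li and F.~M\"unch.
The convergence and uniqueness of a discrete-time nonlinear Markov chain.
arXiv:2407.00314, 2024.

\bibitem{Lindvall}
T.~Lindvall.
\emph{Lectures on the Coupling Method}.
Wiley, 1992.

\bibitem{Lions}
P.-L. Lions.
Two remarks on Monge--Amp\`ere equations.
\emph{Ann. Mat. Pura Appl. (4)}, 142:263--275, 1985.

\bibitem{MPN}
J.~Mallet-Paret and R.~D. Nussbaum.
Eigenvalues for a class of homogeneous cone maps arising from max-plus operators.
\emph{Discrete Contin. Dyn. Syst.}, 8:519--562, 2002.

\bibitem{Ollivier}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.}, 256:810--864, 2009.

\bibitem{Thieme}
H.~R. Thieme.
Eigenvectors and eigenfunctionals of homogeneous order-preserving maps.
arXiv:1302.3905, 2013.

\bibitem{Villani}
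C.~Villani.
\emph{Topics in Optimal Transportation}.
Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\bibitem{Vollering}
F.~V\"ollering.
Constant curvature metrics for Markov chains.
arXiv:1712.02762, 2017.

\end{thebibliography}

\end{document}
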